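\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\SG}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SP}{\#\mathrm P_1}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Occurrences of monotone patterns]{Counting permutations by occurrences
of a monotone pattern is universal from length 4 on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of permutations of length $n$ with exactly $r$
occurrences of a monotone pattern, as a function of both $n$ and $r$. If the
pattern has length at least 4, then every counting sequence in Valiant's class
$\SP$ is, up to a polynomial factor, the restriction of this array to a
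polynomial curve. In particular, computing the array is $\SP$--complete, and
deciding whether an entry is nonzero is NEXP--complete. For length 3 the latter
question can be decided in polynomial time, so 4 is the exact threshold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Occurrences of patterns}
An {\em occurrence\/} of $\tau\in\SG_k$ in $\pi\in\SG_n$ is a subsequence of
$\pi$ whose entries are ordered like those of $\tau$. Let $s_n(\tau,r)$ be the
number of $\pi\in\SG_n$ with exactly $r$ occurrences. For $k=2$, these numbers
are the coefficients of the $q$--factorial.

For longer patterns, most work keeps $r$ fixed, following Noonan and Zeilberger
\cite{NZ}, who conjectured that $s_n(\tau,r)$ is then P--recursive. B\'ona
\cite{Bo} proved this for $\tau=132$. Fulmek \cite{Fu} treated $r\le2$ for all
patterns of length 3, and proved the conjectured formula for $s_n(321,2)$.
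Nakamura and Zeilberger \cite{NaZ} gave a polynomial--time algorithm for every
monotone pattern and every fixed $r$, with an exponent that grows with $r$. As
the ideal goal, they name a formula for the whole polynomial
$\sum_r s_n(\tau,r)q^r$. Even the support of this polynomial is not obvious:
B\'ona, Sagan and Vatter \cite{BSV} showed that it has gaps for monotone patterns
of length at least 3.

The closest negative results concern {\em sets\/} of patterns, constructed for
the purpose. Garrabrant and Pak \cite{GP} simulated automata in permutations.
They obtained finite sets of patterns whose avoiders are not P--recursive, and
cannot be counted in polynomial time unless
$\mathrm{EXP}=\oplus\mathrm{EXP}$. Bodirsky and Elsheikh \cite{BE} found 55
patterns with an NP--complete extension problem. For graphs, realizing
prescribed homomorphism counts is NP--hard for a suitable fixed list of small
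graphs \cite{BHRSS}, and NEXP--complete if the list is part of the input
\cite{GGHS}.

\subsection{Outline of this paper}
We show that the single pattern $1234$, with nothing prescribed but $n$ and $r$,
can simulate every computation. The number $r$ will be close to its maximum.
Written in a suitable mixed radix, it has many ``digits'', and each digit is a
statistic of the permutation. We choose the digits so that they force the
structure of the permutation, layer by layer, until only the choice of an
accepting computation of a given machine is left.

Besides the idea of simulation from \cite{GP}, we borrow two devices. One is
forcing by sums of squares, as for finitely forcible permutons \cite{GGKK}. The
other is the Prouhet--Thue--Morse construction of words with equal subword
counts (see \cite{RS}).

Section~\ref{results} states the results, and Section~\ref{proofs} contains the
proofs.

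\subsection{Graphical conventions}
We identify $\pi$ with the set of {\em dots\/} $(i,\pi_i)$. Two dots are {\em
comparable\/} if one is southwest of the other. Otherwise they form an {\em
inversion\/}, whose southeast dot is its {\em lower end\/}. A {\em $j$--chain\/}
is a set of $j$ pairwise comparable dots, that is, an occurrence of
$12\cdots j$. Chains are the independent sets of the {\em inversion graph\/}.
They are preserved by the four {\em symmetries\/} generated by the reflections
in the two diagonals. We write $\alpha\oplus\beta$ for $\alpha$ placed southwest
of $\beta$, and $\id_m$ for $12\cdots m$.

A {\em grid\/} cuts the picture into {\em columns\/} and {\em rows\/}, which may
contain many dots. Both are called {\em lines\/}, and their intersections are
{\em cells\/}.

\section{Results and conjectures}
\label{results}

\subsection{Universal patterns}
A sequence $f(0),f(1),\dots$ belongs to $\SP$ \cite{Va} if $f(N)$ is the number
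of accepting computations of a fixed nondeterministic Turing machine, which
receives $N$ in unary and runs in time polynomial in $N$. Examples are the
numbers of $1324$--avoiding permutations, of Latin squares, and of
self--avoiding walks.

\begin{dfn}
A pattern $\tau$ is {\em universal\/} if for every $f\in\SP$ there are
polynomials $n,r,c\in\mathbb Q[N]$, with positive integer values at
$N=0,1,2,\dots$, such that
\begin{equation}
\label{eq:main}
s_{n(N)}\bigl(\tau,r(N)\bigr)=c(N)\,f(N)\qquad\text{for all }N\ge0.
\end{equation}
\end{dfn}

\begin{thm}
\label{thm:main}
A monotone pattern of length $k\ge2$ is universal if and only if $k\ge4$.
\end{thm}

\subsection{Consequences for formulas}
In the sense of Wilf \cite{Wi}, a formula is a polynomial--time algorithm. So
part (a) of the next statement answers the question of Nakamura and Zeilberger
for these patterns, under a standard hypothesis. The other parts need no
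hypothesis.

\begin{cor}
\label{cor:main}
Let $\tau$ be monotone of length at least 4.
\begin{enumerate}
\item[(a)] The numbers $s_n(\tau,r)$ can be computed in time polynomial in $n$
if and only if every sequence in $\SP$ can be computed in polynomial time. This
would imply $\mathrm{EXP}=\mathrm{NEXP}$.
\item[(b)] For $n$ and $r$ given in binary, deciding whether $s_n(\tau,r)>0$ is
$\mathrm{NEXP}$--complete. In particular, this problem is not in $\mathrm{NP}$.
\item[(c)] For every pattern $\rho$ there are polynomials $n,r,c$ in two
variables, with positive integer values, such that
$s_{n(a,b)}(\tau,r(a,b))=c(a,b)\,s_a(\rho,b)$ for all $a,b\ge0$.
\item[(d)] No algorithm decides, for given polynomials $n$ and $r$, whether
$s_{n(N)}(\tau,r(N))>0$ for infinitely many $N$.
\end{enumerate}
\end{cor}

Length 3 behaves differently.

\begin{thm}
\label{thm:three}
For $n$ and $r$ given in binary, one can decide in polynomial time whether
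$s_n(321,r)>0$.
\end{thm}

\begin{rem}
These results say nothing about fixed $r$. They also leave open the complexity
of {\em computing\/} $s_n(321,r)$.
\end{rem}

\subsection{A further conjecture}
Our proof starts from the permutation with the most occurrences, which is
unknown for most patterns. We expect this obstacle to be technical.

\begin{con}
Every pattern of length at least 4 is universal.
\end{con}

\section{The proofs}
\label{proofs}

By reversal, we may assume $\tau=12\cdots k$.

\subsection{Chains and inversion graphs}
For a graph $G$ with $e(G)$ edges, set
$$
X_G(p)=\sum_{\mathcal E\subseteq E(G)}(-1)^{|\mathcal E|}p^{v(\mathcal E)}
=\sum_j x_j(G)\,p^j,
$$
where $v(\mathcal E)$ is the number of vertices covered by $\mathcal E$. By
inclusion--exclusion, a permutation of length $n$ with inversion graph $G$ has
\begin{equation}
\label{eq:chains}
\sum_{j\le k}x_j(G)\binom{n-j}{k-j}
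\end{equation}
$k$--chains.

\begin{obs}
Isolated vertices do not affect $X_G$. We have $x_0=1$, $x_1=0$, $x_2=-e$, and
$x_j=O(e^j)$. The number $x_3$ counts the pairs of edges with a common vertex,
minus the triangles. So $0\le x_3\le\binom e2$.
\end{obs}

Let $u$ be a vertex of degree $d$ with neighbourhood $\Gamma(u)$. Put $G'=G-u$
and $H=G'-\Gamma(u)$. If each vertex is chosen with probability $p$, then
$X_G(p)$ is the probability of obtaining an independent set. Hence
$X_G=(1-p)X_{G'}+p(1-p)^dX_H$, which gives $e(G)=d+e(G')$ and
\begin{align}
x_3(G)&=\tbinom d2+x_3(G')+e(G')-e(H),\label{eq:x3}\\
x_4(G)&=-\tbinom d3+d\,e(H)+x_3(H)+x_4(G')-x_3(G').\label{eq:x4}
\end{align}

\begin{lem}
\label{lem:star}
If $e\ge12$, $K\le e/10$ and $\binom e2-x_3\le Ke$, then the maximal degree $d$
satisfies $e-d\le4K$.
\end{lem}

\begin{proof}
We have $e^2/3\le x_3\le(d-1)e$, so $d-2\ge e/4$. Fix a vertex of degree $d$.
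Every edge missing it is disjoint from at least $d-2$ edges through it. Thus
$(e-d)(d-2)\le\binom e2-x_3$.
\end{proof}

\subsection{The case of length 3}
We prove Theorem~\ref{thm:three}; we may assume that $n$ is large. By
\eqref{eq:chains}, the number of 3--chains is $\binom n3-e(n-2)+x_3$. Call a
direct sum of permutations $(a+1,1,2,\dots,a)$, $a\ge1$, a {\em forest\/}. It
has $e=\sum a$, $x_3=\sum\binom a2$, and length at most $2e$. By Gauss' theorem,
every nonnegative integer is a sum of three triangular numbers. So forests
realize all pairs $(e,x_3)$ with $x_3\ge0$ and $e\ge3\sqrt{2x_3}+3$.

First we show that all $r\le\binom n3-Cn^{3/2}$ occur, for some constant $C$.
Bounded $r$ are obtained from skew sums of copies of $123$ and $1$. For large
$m<n$ let $e=\lceil5\sqrt m\,\rceil$. Take a permutation
$\id\oplus(\text{forest})$ of length $m$ with $e$ inversions and any
$x_3\in[0,m]$. Add $n-m$ larger entries, in decreasing order. An entry inserted
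after $a\le m-2e$ old entries creates $\binom a2$ new 3--chains. In this way we
obtain all integers in
$$
\tbinom m3-e(m-2)+\Bigl[0,\ (n-m)\tbinom{m-2e}2\Bigr].
$$
For $m\le n-2$ this contains $[\binom m3,\binom{m+1}3]$, and for $m=n-1$ it
contains $[\binom{n-1}3,\binom n3-Cn^{3/2}]$.

Now let $\binom n3-r<Cn^{3/2}$. Since $e(n-2)/3\le\binom n3-r$, we need
$e=O(\sqrt n)$ and $x_3=O(n)$. This leaves boundedly many pairs $(e,x_3)$. As
$n\ge2e$, we only have to decide whether such a pair occurs for {\em some\/}
permutation, and we may assume that $e$ is large. Let $d$ be maximal with
$\binom d2\le x_3$. If $e-d\ge5\sqrt e$, a forest will do. Otherwise
Lemma~\ref{lem:star} and \eqref{eq:x3} give the necessary condition
$$
0\le x_3-\tbinom{e-j}2\le\tbinom j2+j\qquad\text{for some }0\le j\le20\sqrt e.
$$
It forces $e-j=d-O(1)$, so it is easy to test. It is also sufficient. Write
$x_3-\binom{e-j}2=\binom a2+t$ with $0\le a,t\le j$. Take a forest with $j$
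inversions and $x_3=\binom a2$, followed by an identity. Insert a dot of degree
$e-j$ higher than the forest, such that exactly $t$ of the $j$ lower ends lie to
its right, and apply \eqref{eq:x3}.\qed

\subsection{From computations to exact covers}
From now on let $k\ge4$, and fix $f\in\SP$ with $f(N)>0$ for infinitely many
$N$. We shall prove \eqref{eq:main} for all large $N$. Both restrictions are
removed in Section~\ref{sec:all}. Constants may depend on $k$ and the machine.

We start with the usual tableau of a computation (see \cite{AB}). Take a
one--tape machine, and write its configurations as strings of a sufficiently
large polynomial length $W$, with end markers. The scanned square also records
the state and the instruction to be executed, and halting configurations repeat.
Concatenate $W$ successive configurations, and let each letter record a square
together with its two neighbours. With $\Lambda=W^2$, this makes $f(N)$ the
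number of words $(\chi_i)_{\Lambda<i\le2\Lambda}$ over a fixed alphabet $\Z_q$
which obey a fixed list of rules of two kinds:
\begin{enumerate}
\item[(i)] $\chi_i\ne a$ for all $i$ in an interval whose ends lie in $\Z[N]$,
\item[(ii)] $(\chi_i,\chi_{i+g})\ne(a,b)$ for all $i$, where $g\in\{1,W\}$.
\end{enumerate}
We need an encoding in which all computations have the same statistics.

\begin{dfn}
A {\em system\/} consists of finitely many {\em unknown\/} subsets of $[1,L]$ and
finitely many {\em constraints\/}. A constraint demands that certain translates
$X+d$ of unknowns, its {\em terms\/}, partition a given subinterval of $[1,L]$.
Every unknown occurs in some term. Here $L$, the shifts $d$ and the ends of the
intervals lie in $\Z[N]$.

For a solution, the {\em word\/} of a constraint has length $L$. Its $j$--th
letter names the term containing $j$, or is blank if there is none.
\end{dfn}

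\begin{lem}
\label{lem:system}
There is a system with $f(N)$ solutions such that all shifts lie in $[0,L/4]$,
and the word of each constraint has the following properties. It begins with
$L/4$ copies of a fixed letter. The number of occurrences of any scattered
subword of length at most $k$ is an integer--valued polynomial in $N$,
independent of the solution.
\end{lem}

\begin{proof}
Let $P=(2q)^{k+1}$ and $L=4\Lambda P$. Let $S$ be the set of numbers
$\sum_{j=0}^k\delta_j(2q)^j$ with $0\le\delta_j<q$, and $T=\max S<P/2$. A
progression $Z=\{\alpha P,(\alpha+1)P,\dots,\beta P\}$ is forced by the
constraint that $Z,Z+1,\dots,Z+P-1$ partition $[\alpha P,(\beta+1)P-1]$. Using
such a progression, one more constraint forces an unknown to be the complement
of
$$
V=\{iP+t:\ \Lambda<i\le2\Lambda,\ t\in S\}.
$$
Another one makes unknowns $X_a$ ($a\in\Z_q$) partition $V$; we think of them as
colours. Disjointness of two translates is expressed by a constraint in which a
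new unknown $Y$ fills the rest of $[1,L]$.

We demand that $X_a+(2q)^j$ and $X_b$ be disjoint whenever $b\ne a+1$ and
$0\le j\le k$. This says that $iP+\sum\delta_j(2q)^j$ has colour
$\chi_i+\sum\delta_j$, for some word $\chi$. Rule (i) now says that $X_a$ misses
a progression. Rule (ii) says that $X_{a-k-1}+gP-T$ misses $X_b$, because the
translate of the block $iP+S$ can meet $V$ only in its last element, which lands
on $(i+g)P$. So there are $f(N)$ solutions, and only the subword counts remain
to be checked.

For a word $w=y_1\cdots y_m$ let $\mu(w)=(1+y_1)\cdots(1+y_m)$, in noncommuting
variables and modulo terms of degree $>k$. Its coefficients are the subword
counts. It is invertible, and the coefficients of $\mu(w)^t$ are integer--valued
polynomials in $t$.

Fix $j$, and consider words $w_a$ ($a\in\Z_q$) of length $P$ of the following
form. The letter in place $\sum\delta_l(2q)^l$, where $0\le\delta_l<2q$, is a
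fixed filler if $\delta_l\ge q$ for some $l\ne j$. Otherwise it depends only on
$\delta_j$ and on $a+\sum\delta_l\in\Z_q$. We claim that $\mu(w_a)$ is independent
of $a$. Consider the factors obtained by fixing $\delta_l,\dots,\delta_k$, and
suppose that their images under $\mu$ are independent of $a$ up to degree $m$.
This holds for $l=m=0$. Releasing $\delta_l$ preserves the property, and for
$l\ne j$ it raises $m$ by one. Indeed, the new factor is
$u_au_{a+1}\cdots u_{a+q-1}$ followed by fillers, where
$\mu(u_b)=\mu(u_0)+\varepsilon_b$ and $\varepsilon_b$ has order $>m$. The image of
this product is $\mu(u_0)^q+\sum_b\varepsilon_b$ up to degree $m+1$. There are $k$
indices $l\ne j$, so the claim follows.

In each constraint, the block $iP+S$ contributes such a word $w_{\chi_i}$,
possibly with final fillers removed. In the constraints for (i) and (ii), two
contributions $w$ and $w'$ may overlap in one place. At least one of them has the
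filler $Y$ there, so together they give $\mu(w)\mu(Y)^{-1}\mu(w')$. Hence the
image of the whole word is a product of boundedly many powers of fixed elements,
with exponents in $\Z[N]$.
\end{proof}

\subsection{The model permutations}
We turn each solution into a permutation. The {\em large parameters\/} are
$L^{100},L^{100^2},L^{100^3},\dots$. Each is used once, and they are assigned in
the order in which they are needed.

\subsubsection{The core}
Take a column for each term and, further right, a column for each unknown. Take
a row for each term and, further up, a row for each constraint. A term $t=X+d$ of
the constraint $\kappa$ gives three {\em data cells\/}, whose dots carry labels
$(\xi,\eta)$:
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
column&row&labels\\ \hline
$X$&$t$&$(i,i)$ for $i\in X$\\
$t$&$t$&$(i,i)$ for $i\in[1,L]\setminus X$\\
$t$&$\kappa$&$(i,i+d)$ for $i\in X$\\ \hline
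\end{tabular}
\end{center}
In a row, the dots are ordered by $\eta$. In a column, they are ordered by $\xi$,
with lower cells first in case of a tie.

\subsubsection{The clocks}
Each column of the core receives a large parameter $M$ and three increasing cells
$C,C',C''$. The cells $C$ and $C'$ lie in this column, in two new rows below the
core, with $C'$ above $C$. The cell $C''$ lies in the row of $C'$, in a new column
right of the core. For $i=1,\dots,L$ in turn, the column contains $M$ dots of $C$,
one dot of $C'$, and the data dots with $\xi=i$. For $i=1,\dots,L$ in turn, the
row of $C'$ contains $M+1$ dots of $C''$ and one dot of $C'$.

Each row of the core receives the mirror image of such a clock in the
antidiagonal, with its own parameter, and with $\bar\eta=L+1-\eta$ in the role of
$\xi$. Call the resulting gridded permutation $\sigma$.

\subsubsection{Probes, markers and runs}
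\label{sec:probes}
At each corner $\gamma$ of the cells of $\sigma$, including those on the border,
insert two increasing blocks $\gamma^-$ and $\gamma^+$. These {\em probes\/} have
large parameters as lengths, and each has a row and a column of its own. Among
probes at vertically aligned corners, all $\gamma^-$ lie left of all $\gamma^+$.
Among probes at horizontally aligned corners, all $\gamma^-$ lie below all
$\gamma^+$. Between any two consecutive rows of the refined grid put one dot, a
{\em marker\/}, in a column of its own at the far left. Call the result $\sigma'$.

Between the columns of $\sigma'$, and at both ends, insert new columns, the {\em
top runs\/}. Together they form an increasing sequence above $\sigma'$. Then in
front of every column insert a {\em bottom run\/}. Together these form a
decreasing sequence below everything else. The lengths of all runs are large
parameters. Call the result $\Sigma$, its length $\nu$, and its number of columns
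$\ell$. Let $\iota_j$ be the number of inversions within the first $j$ columns.

\subsubsection{The stars}
\label{sec:stars}
Take large parameters $R_\ell<\dots<R_1<E_{2\ell}<\dots<E_1<D$. Form
$\id_D\oplus\Sigma\oplus\id_{E_1}$, whose outer summands are the {\em tails\/}. Add
the following dots, called {\em stars\/} ($1\le j\le\ell$):
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
&position&just above\\ \hline
$v$&first&the left tail\\
$w_j$&just after column $j$ of $\Sigma$&$E_{2j-1}$ dots of the right tail\\
$z_j$&just before the last $R_j$ dots of the left tail&$E_{2j}$ dots of the right tail\\
\hline
\end{tabular}
\end{center}
Call the result $\Pi(\Sigma)$, let $n_0$ be its length, and set $n=n_0^{3k}$. The
{\em models\/} are the permutations $\id_a\oplus\Pi(\Sigma)\oplus\id_b$ of length
$n$.

\medskip
Call a sequence of cells {\em connected\/} if any two consecutive cells share a
line. For an arbitrary sequence, the number of chains running through it is zero
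or the product of the numbers for its maximal connected pieces.

\begin{lem}
\label{lem:constant}
The number of chains through a prescribed sequence of at most $k$ cells of
$\sigma$ is an integer--valued polynomial in $N$, independent of the solution.
\end{lem}

\begin{proof}
We may assume that the sequence is connected. Label the clock dots by the value
of $\xi$ or $\eta$ of their turn. The order of two dots in a line depends only on
their cells and on the comparison of their labels. The exception is dots of one
clock cell with equal labels, which contribute factors $\binom Mj$ or
$\binom{M+1}j$. This settles sequences without data cells.

The sequence moves only up and right, so it cannot leave the row of a constraint.
Before entering such a row, it meets only data cells of a single unknown $X$, and
in these $\xi=\eta$. Let $X+d$ be the term through which it enters, and add $d$ to
all earlier labels. (If it does not enter, use any term of $X$. If it starts in
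the row, let $d=0$.) We then count increasing tuples of labels, with some ties
allowed. Each label is restricted to $[1,L]$, to $[d+1,d+L]$, to a term of the
constraint, or to $[d+1,d+L]\setminus(X+d)$. This is a linear combination of
subword counts in the word of the constraint, after renaming its first $d$ letters
and appending $d$ copies of a new letter. The first $d$ letters are fixed, so
Lemma~\ref{lem:system} and the invertibility of $\mu$ give the assertion.
\end{proof}

Everything else in a model consists of monotone blocks with rows and columns of
their own. So $n_0$ and $n$ are polynomials in $N$, and all models have the same
number $r=r(N)$ of $k$--chains. These polynomials are integer--valued, and can be
computed from the machine and its time bound.

\subsection{Recovering the stars}
Let $N$ be large, and let $\pi$ be {\em any\/} permutation of length $n$ with
exactly $r$ $k$--chains. We will show that $\pi$ is a model, up to symmetry.

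In a model, each quantity considered below is a polynomial expression in $N$ and
the numbers of Lemma~\ref{lem:constant}. So it has a {\em model value\/}, which is
a polynomial in $N$ and is defined even if $f(N)=0$. We call a quantity of $\pi$
{\em correct\/} if it equals its model value. Models exist for infinitely many
$N$, so the identities and estimates that hold for models hold for the model
values at all large $N$. In particular, a correct sum of squares is zero if it is
zero in the models.

\begin{obs}[Reading digits]
\label{obs:digits}
Let $t$ be a large parameter. Let $m_\alpha$ be finitely many polynomials in $N$,
whose orders of magnitude are distinct nonconstant monomials of degree at most 4
in the large parameters $\ge t$. Suppose that $\sum c_\alpha m_\alpha$ is correct
up to $o(t)$, and that the $c_\alpha$ and their model values are integers of size
$o(t)$. Then every $c_\alpha$ is correct, since any two of the monomials differ by
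a factor of at least $t$.
\end{obs}

\begin{lem}
\label{lem:stars}
Up to symmetry, $\pi=\id_a\oplus\Pi(\Sigma)\oplus\id_b$, where $\Pi(\Sigma)$ is
built as in Section~\ref{sec:stars} from some permutation $\Sigma$ with columns of
the correct widths. The numbers $\iota_j$, the number of 3--chains of $\Sigma$,
and the number of 4--chains of $\Pi(\Sigma)$ are correct.
\end{lem}

\begin{proof}
{\em Step 1: the numbers $x_j$.} Let $G$ be the inversion graph of $\pi$. Counting
the $k$--sets that contain an inversion gives
$$
e(G)\tbinom{n-2}{k-2}\big/\tbinom k2\le\tbinom nk-r\le n_0^2\tbinom{n-2}{k-2}.
$$
So $x_j(G)=O(n_0^{2k})=o(n)$ for $j\le k$. By \eqref{eq:chains}, all these numbers
are correct.

\smallskip
{\em Step 2: removing the stars.} We repeatedly delete a vertex of maximal degree,
and call these vertices $v,w_1,z_1,\dots,w_\ell,z_\ell$. For such a star $u$, let
$d(u)$ and $H(u)$ be the $d$ and $H$ of \eqref{eq:x3} at the time of its deletion.

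By Lemma~\ref{lem:star}, $G-v$ has $O(E_1)$ edges. As $D=E_1^{100}$, equation
\eqref{eq:x3} shows that $d(v)$ is correct, and then \eqref{eq:x4} shows that
$e(H(v))$ is correct. Let $U=\Gamma(v)$. As in the models, $|U|=D$, and
\begin{equation}
\label{eq:touch}
\text{exactly $R_1+\dots+R_\ell$ edges of $G-v$ meet $U$.}
\end{equation}
Put $\Delta(F)=x_3(F)-x_3(F-U)$. We claim that for each of the successive graphs
$F$,
\begin{quote}
$e(F)$ is correct, $x_3(F)$ is correct up to $O(R_1)$, and $x_4(F)-\Delta(F)$ is
correct up to $O(R_1^2)$.
\end{quote}
For $F=G-v$ this holds without error terms, by \eqref{eq:x3} and \eqref{eq:x4}.

Let $u$ be the next star, $d=d(u)$ and $F'=F-u$. Let $\varepsilon$ be $R_1$ plus
the model value of $e(F')$; the model value of $d$ exceeds $\varepsilon^{50}$.
Lemma~\ref{lem:star} gives $e(F')=O(\varepsilon)$. By \eqref{eq:x3}, $\binom d2$ is
correct up to $O(\varepsilon^2)$, so $d$ and $e(F')$ are correct. By
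\eqref{eq:touch}, $u\notin U$, and the number $\omega(u)$ of its neighbours in $U$
is $O(R_1)$. Applying \eqref{eq:x3} to $F$ and $F-U$ yields
$\Delta(F)=d\,\omega(u)+\Delta(F')+O(R_1^2)$. Hence
\begin{multline*}
x_4(F)-\Delta(F)=-\tbinom d3+d\bigl(e(H(u))-\omega(u)\bigr)\\
+x_3(H(u))-x_3(F')+x_4(F')-\Delta(F')+O(R_1^2).
\end{multline*}
The second line is $O(\varepsilon^4)$, so $e(H(u))-\omega(u)$ is correct. In the
models, $\omega(z_j)=R_j$, $\omega(w_j)=0$, $e(H(z_j))=0$, and
\begin{equation}
\label{eq:Hw}
e(H(w_j))=R_j+\dots+R_\ell+O(\nu^2).
\end{equation}
So $e(H(u))=O(R_1)$ also in $\pi$, and the claim follows for $F'$.

We now have $\omega(z_j)=R_j+e(H(z_j))\ge R_j$ for all $j$. By \eqref{eq:touch},
equality holds, and no other edge of $G-v$ meets $U$. Thus all $\omega(u)$ and
$e(H(u))$ are correct, and by \eqref{eq:x3} so are all $x_3(F)$.

\smallskip
{\em Step 3: locating the stars.} Let $\pi^\circ$ be the permutation left after
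removing the stars, and $G^\circ$ its inversion graph. It has at most $\nu^2$
inversions, so position and value of each dot differ by at most $\nu^2$. Give a
star $u$ the coordinates $x(u)$ and $y(u)$, the numbers of dots of $\pi^\circ$ left
of it and below it. A northwest and a southeast neighbour of $u$ form an
inversion. Since $u$ has far more than $\nu^2$ neighbours in $\pi^\circ$, they lie
all southeast or all northwest of it, and there are $|y(u)-x(u)|$ of them. Call $u$
{\em high\/} in the first case and {\em low\/} in the second.

By a symmetry, let $v$ be high. The dots of $U$ are isolated in $G^\circ$. They
therefore form a direct summand of $\pi^\circ$, in positions $h-D+1,\dots,h$, say.
Each $z_j$ is comparable with $v$ and has a neighbour in $U$, so it is high. By the
remaining symmetry, let $z_1$ be northeast of $v$. If some $z_j$ were southwest of
$v$, its common neighbours with $z_1$ would lie in $U$, and $H(z_1)$ would have
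edges. So all $z_j$ are northeast of $v$, with $x(z_j)=h-R_j$ and
$y(z_j)=h+E_{2j}+O(\nu)$.

We show for $j=\ell,\dots,1$ that $w_j$ is high and $h\le x(w_j)\le h+O(\nu^2)$.
It has no neighbour in $U$, so its coordinates are both at most $h-D$ or both at
least $h$. In the first case $H(w_j)$ contains $z_j$ with all its neighbours in
$\pi^\circ$, contrary to \eqref{eq:Hw}. So the second case holds. If $w_j$ is low,
it lies right of all later stars and their neighbours. A later star in $H(w_j)$ is
then below $w_j$, and again brings all its neighbours in $\pi^\circ$ along. So
$H(w_j)\subseteq G^\circ$, which has too few edges for \eqref{eq:Hw}. Hence $w_j$ is
high, and $H(w_j)$ contains $z_j,\dots,z_\ell$ and all dots of $\pi^\circ$ left of
$w_j$. Now \eqref{eq:Hw} gives the bound on $x(w_j)$.

It follows that the heights of $w_1,z_1,\dots,w_\ell,z_\ell$ decrease, as in the
models.

\smallskip
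{\em Step 4: the widths of the columns.} The number $\Delta(G-v)$ depends only on
the degrees of the $z_j$ and on the subgraph on $U\cup\{z_1,\dots,z_\ell\}$. So it
is correct, and so is $x_4(G-v)$. Summing \eqref{eq:x4} over the remaining stars
shows that $x_4(G^\circ)+\sum_jx_3(H(w_j))$ is correct.

Let $q_j$ be the number of dots of $\pi$ right of $U$ and left of $w_j$. For
$i\ge j$, the degree of $z_i$ in $H(w_j)$ is
$$
d_{ij}=R_i+(\ell-j)+q_j-\#\{j'\le i:\ w_{j'}\text{ is left of }w_j\}.
$$
In $H(w_j)$, any two edges at a vertex of $U$ lie in a triangle, and only
$O(\nu^2)$ edges avoid $U$. Thus
$x_3(H(w_j))=\sum_{i\ge j}\binom{d_{ij}}2+O(\nu^4)$. Summed over $j\le i$, the last
count in $d_{ij}$ gives $\binom i2$. Therefore $\sum_iR_i(q_1+\dots+q_i)$ is correct
up to $O(\nu^8)$, and by Observation~\ref{obs:digits} all $q_j$ are correct.

So the $w_j$ have the right positions relative to $U$. From $e(H(w_j))$ we see that
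$e(G^\circ-\Gamma(w_j))$ is correct. For $j=\ell$ this says that no edge of
$G^\circ$ meets $\Gamma(w_\ell)$. Every edge of $G^\circ$ meets $\Gamma(z_\ell)$,
hence has its lower end there, and none meets $U$. Thus all inversions of
$\pi^\circ$ lie within the $\nu$ dots following $U$. These dots form $\Sigma$, and
$\iota_j=e(G^\circ-\Gamma(w_j))$. The degrees $d(u)$ fix the heights of the stars.
The two numbers of chains are correct by \eqref{eq:chains}.
\end{proof}

\subsection{Recovering the grid}

\begin{lem}
\label{lem:grid}
The permutation $\Sigma$ is built as in Section~\ref{sec:probes} from a gridded
permutation $\sigma$ with correct cell sizes. For $\sigma$, the following numbers
are correct:
\begin{enumerate}
\item[(a)] the number of 2--chains from any cell to any cell,
\item[(b)] the number of 3--chains starting in any line, and the number ending in
any line,
\item[(c)] for each cell, the number of 3--chains starting in it plus the number
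ending in it.
\end{enumerate}
\end{lem}

\begin{proof}
The number of inversions with lower end in a given column of $\Sigma$ is correct.
It is zero for the top runs, and as large as possible for the bottom runs. So
these columns consist of left--to--right maxima and minima, respectively.

Let $\rho$ be the set of dots outside the bottom runs. At most $|\rho|^2$
inversions have their lower end in $\rho$. Hence the number of 3--chains of
$\Sigma$ is
$$
\sum_{\text{bottom runs }B}|B|\cdot\#\{\text{2--chains of $\rho$ right of $B$}\}
+O(|\rho|^3).
$$
By Observation~\ref{obs:digits}, these numbers of 2--chains are correct. The first
bottom run shows that the inversions within $\rho$ account for all inversions with
lower end in $\rho$. So the bottom runs lie below $\rho$. The first two bottom runs
together show that every 2--chain starting in the first top run ends in a top run.
So the top runs lie above the rest of $\rho$, which we call $\sigma'$.

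Call the runs, and the pieces into which the stars cut the tails, {\em heavy
blocks\/}. Call all other dots of $\Pi(\Sigma)$ {\em light\/}. A heavy block is
monotone, and consecutive in positions and values. So the number of 4--chains of
$\Pi(\Sigma)$ is
\begin{equation}
\label{eq:blocks}
\sum_\alpha c_\alpha\prod_{B\text{ heavy}}\binom{|B|}{\alpha_B},
\end{equation}
with $\alpha_B\le1$ for decreasing blocks. Here $c_\alpha$ counts the sets of
$4-\sum\alpha_B$ light dots which form a chain together with one fixed dot from each
$B$ with $\alpha_B>0$. By Observation~\ref{obs:digits}, all $c_\alpha$ are correct.

Take $\alpha_B=1$ for one bottom run and one later top run, and $\alpha_B=0$
otherwise. The chains containing stars are determined by the column widths. So the
number of 2--chains of $\sigma'$ in any interval of columns is correct, and hence
also the number within one column or between two columns. In particular, each
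column has the correct number of dots above each marker. The markers therefore cut
the columns into cells of the correct sizes. The probes are increasing, and alone
in their rows and columns. This gives $\sigma$.

Now declare the probes heavy, too, and apply Observation~\ref{obs:digits} to
\eqref{eq:blocks} again. For a corner $\gamma$ weakly southwest of $\gamma'$, let
$Z(\gamma,\gamma')=\sum t^{|K|}$, summed over the chains $K$ of light dots
comparable with $\gamma^-$ and $\gamma'^+$. This polynomial is correct modulo $t^3$.
It is a product of three factors with constant term 1. The first depends only on
$\gamma$, the last only on $\gamma'$, and the middle one counts the chains of
$\sigma$ in the rectangle spanned by $\gamma$ and $\gamma'$. If $\gamma''$ is the
northwest corner of this rectangle, the middle factor equals
$$
\frac{Z(\gamma,\gamma')\,Z(\gamma'',\gamma'')}
{Z(\gamma,\gamma'')\,Z(\gamma'',\gamma')}.
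$$
So the number of 2--chains in each rectangle is correct, and inclusion--exclusion
gives (a).

The number of 3--chains of light dots comparable with $\gamma^-$ is correct as
well. By (a), we may discard those which contain a marker or a star, or have dots
on both sides of $\gamma$. What remains is the number of 3--chains of $\sigma$
southwest of $\gamma$, plus the number northeast of $\gamma$. Corners on the border
give (b). The alternating sum over the four corners of a cell gives (c).
\end{proof}

\subsection{Recovering the solution}

\begin{lem}
\label{lem:solution}
The permutation $\sigma$ comes from a solution of the system.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:grid}(a), all cells are increasing, and the number of 3--chains
through any disconnected sequence of cells is correct. So (b) and (c) remain true
if only connected sequences are counted, as we do from now on.

\smallskip
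{\em The clocks.} Consider the clock of a column. Let the $i$--th dot of $C'$ have
$\alpha_i$ dots of $C$ to its left and $\beta_i$ dots of $C''$ below it, and let
$m=|C''|$. By (a), $\sum\alpha_i$ and $\sum\beta_i$ are correct. By (b), so are the
numbers of 3--chains ending in $C'$ and in $C''$. Omitting chains within one cell,
these are
$$
\sum_i\Bigl(\tbinom{\alpha_i}2+\alpha_i(L-i)\Bigr)\quad\text{and}\quad
\sum_i\Bigl((\alpha_i+i-1)(m-\beta_i)+\tbinom{m-\beta_i}2\Bigr).
$$
So $Q_1=\sum(\alpha_i^2-2i\alpha_i)$ and
$Q_2=\sum(\beta_i^2-2\alpha_i\beta_i-2i\beta_i)$ are correct. Up to a summand
depending only on $N$, the combination $(M+1)Q_1+(M-1)Q_2$ equals
$$
2\sum_i(\alpha_i-Mi)^2+(M-1)\sum_i(\beta_i-\alpha_i-i)^2.
$$
This vanishes in the models. Hence $\alpha_i=Mi$ and $\beta_i=(M+1)i$.

For a data dot in this column, {\em define\/} $\xi$ as the number of dots of $C'$ to
its left. It has at least $M\xi$ dots of $C$ to its left. By (a), equality holds in
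the sum over all data dots, and thus for each of them. The same argument applies to
the clocks of the rows, and defines $\bar\eta$ and $\eta$.

\smallskip
{\em The shifts.} For data cells $A$ and $B$ sharing a line, let $\Phi(A,B)$ and
$\Psi(A,B)$ be the sums of $\xi(a)$ and of $\bar\eta(b)$, respectively, over the
2--chains $(a,b)$ from $A$ to $B$. Let $M_A$ and $M'_A$ be the parameters of the
column and of the row of $A$. The number of 3--chains ending in $B$ is
$$
\tfrac12\sum_{b\in B}\bigl((M_B^2+M_B+1)\,\xi(b)^2-\xi(b)\bigr)
+\sum_A(M_A+1)\,\Phi(A,B)+O(L^3).
$$
The number starting in $B$ is the mirror image of this expression, with $M'$,
$\bar\eta$ and $\Psi(B,A)$. By (c) and Observation~\ref{obs:digits}, the following
are correct:
\begin{itemize}
\item $\sum_B\xi^2$ and $\sum_B\bar\eta^2$,
\item $\Phi(A,B)$ for $A$ left of $B$, and its sum over all $A$ in the column of $B$,
\item $\Psi(B,A)$ for $A$ above $B$, and its sum over all $A$ in the row of $B$.
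\end{itemize}
The total number of 3--chains contains the further terms
$(M_B+1)(M'_B+1)\sum_B\xi\bar\eta$, so $\sum_B\xi\bar\eta$ is correct, too. By (a),
so are $\sum_B\xi$ and $\sum_B\eta$. If $d$ is the value of $\eta-\xi$ on $B$ in the
models, then $\sum_B(\eta-\xi-d)^2$ is correct. Hence $\eta=\xi+d$ on $B$.

\smallskip
{\em The partitions.} We claim that the sum of $\min(\xi(a),\xi(b))$ over all pairs
of data dots in a column is correct. The 2--chains contribute the sum of the
$\Phi(A,B)$ in this column. For $A$ below $B$, the inversions contribute
$|A|\sum_B\xi$, minus the sum of $\xi(b)$ over the 2--chains $(a,b)$ from $A$ to $B$.
The latter is determined by $\Psi(A,B)$ and (a), since $\xi+\bar\eta$ is constant on
$B$. This proves the claim.

If $\xi_1\le\dots\le\xi_m$ are the labels in the column, this sum is
$\sum(m-j)\xi_j$. So $\sum(\xi_j-j-g)^2$ is correct for every $g\in\Z[N]$. The same
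holds for rows. Consequently, whenever the labels in a line fill an interval exactly
once in the models, they do so in $\sigma$. This applies to all rows of the core, and
to the columns of the terms.

\smallskip
{\em The unknowns.} Consider the column of an unknown. For a data cell $B$ in it, let
$F_B(x)=\#\{b\in B:\xi(b)\ge x\}$ for $x=1,\dots,L$. Then
$$
\langle F_A,F_B\rangle=\sum_{a\in A,\ b\in B}\min(\xi(a),\xi(b)).
$$
By the claim, $\|\sum_BF_B\|^2$ is correct. Each $B$ is the rightmost data cell of its
row, so $\Psi(B,B)$ is correct, and therefore so is $\|F_B\|^2$. It follows that
$\sum_{A,B}\|F_A-F_B\|^2$ is correct, hence zero.

So all data cells of the column carry the same labels. By the partitions, these form a
subset $X$ of $[1,L]$, the other data cells are as in the table, and the sets $X$
satisfy all constraints. Finally, by (a), the number of 2--chains between two data
cells of the column is $\binom{|X|+1}2$, so ties are ordered with lower cells first.
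The order in every line is now the one prescribed by this solution.
\end{proof}

\subsection{All together}
\label{sec:all}
By Lemmas~\ref{lem:stars}, \ref{lem:grid} and \ref{lem:solution}, for large $N$ the
permutations of length $n$ with $r$ $k$--chains are exactly the images of the models
under the four symmetries. These are all different. Indeed, $v$ and $z_1$ are
recognized by their degrees and determine the symmetry, and then the summand $\id_a$
and the solution can be read off. Thus
\begin{equation}
\label{eq:final}
s_n(\tau,r)=4\,(n-n_0+1)\,f(N)\qquad\text{for all large }N.
\end{equation}

Now let $f\in\SP$ be arbitrary. Put $\tilde f(x)=1$ if $x$ is a square, and
$\tilde f(x)=f(x-\lfloor\sqrt x\rfloor^2-1)$ otherwise. Then $\tilde f\in\SP$ is
positive infinitely often. Apply \eqref{eq:final} to $\tilde f$, and substitute
$x=(N+C)^2+N+1$ with a sufficiently large constant $C$. This gives \eqref{eq:main} for
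all $N\ge0$, so $\tau$ is universal.

We turn to Corollary~\ref{cor:main}; for the facts from complexity theory see
\cite{AB}. The problem in (b) lies in NEXP, since we may guess the permutation. Take an
NEXP--complete language accepted in nondeterministic time $2^{O(|y|)}$ on input $y$. If
$N$ has the binary expansion $1y$, let $f(N)$ count the accepting computations on $y$.
Then $f\in\SP$, and $y\mapsto(n(N),r(N))$ is a polynomial--time reduction. The
nondeterministic time hierarchy theorem gives $\mathrm{NP}\ne\mathrm{NEXP}$. This
proves (b).

For any pattern $\rho$, the sequence with $f((a+b)^2+a)=s_a(\rho,b)$, and $f=0$
elsewhere, lies in $\SP$. This gives (c). With $\rho=\tau$ it gives one implication of
(a), and the other is \eqref{eq:main}. The last assertion of (a) follows from (b).

For (d), let $f(N)=1$ if a given Turing machine halts within $N$ steps, and $f(N)=0$
otherwise. The polynomials in \eqref{eq:final} for $\tilde f$ can be computed from the
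machine. After substituting $x=N^2+N+1$, the count is positive for infinitely many $N$
if and only if the machine halts.

Finally, the reduction in (b) works for every universal pattern. For $k=3$ the decision
problem is in P by Theorem~\ref{thm:three}, and for $k=2$ it only asks whether
$r\le\binom n2$. Since $\mathrm P\ne\mathrm{NEXP}$, these patterns are not universal.
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
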